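\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\Sh}{\mathrm{Sh}_{\mathcal{E}}(\mathcal{C})}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\BCov}{\mathrm{BCov}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\as}{\mathbf{a}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}
\newcommand{\PiE}{\ax{$\Pi$E}}
\newcommand{\PiS}{\ax{$\Pi$S}}

\title{Sheaves in Predicative Algebraic Set Theory:\\ A Short Proof}
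\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Van den Berg and Moerdijk proved that internal sheaves over a predicative category with small maps form another such category, and that fullness, multiple choice with small W-types, and the impredicative axioms all pass to it. We give a short, self-contained proof. W-types of sheaves are obtained as least subalgebras, so that no quotient of trees is needed. Collection, representability and multiple choice come from a single lemma. The site need not have pullbacks or products, and the basic part of the theorem turns out to require only exponentiation, rather than fullness.
\end{abstract}

\section{Introduction}

Algebraic set theory \cite{JM} studies set theories through categories of classes, in which certain maps are singled out as small. The \emph{predicative categories with small maps} of van den Berg and Moerdijk \cite{BM1} do this for constructive theories such as Aczel's \textbf{CZF}. The main theorem of \cite{BM3} says that these categories are closed under sheaves on a presentable site, and that each of three groups of further axioms survives the passage to sheaves. This paper gives a simpler proof of that theorem.

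The proof rests on three observations. The first concerns W-types. It is easy to write down an algebra for a polynomial functor whose structure map is monic. Its least subalgebra, if there is one, is the W-type. In sheaves the least subalgebra is given by an inductive definition in the base category with two rules: apply the structure map, and glue. As everything takes place inside an algebra which is already a sheaf, we never have to say when two trees are equal, or to construct an amalgamation of trees.

The second is that the axiom of multiple choice provides set-indexed families of sets which behave like the family of \emph{all} sets with respect to collection and unions. We call families with this behaviour \emph{regular}, and prove two short lemmas about them (Lemmas \ref{ind} and \ref{charts}). Each lemma is then used in two ways:
\begin{center}
\begin{tabular}{l|l|l}
 & all sets & a small regular family \\ \hline
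inductive definitions & W-types exist & W-types are small \\
charts & collection, representability & multiple choice
\end{tabular}
\end{center}

The third is that an element of a sheaf is determined by its restrictions along a basic cover. Hence the elements which lie locally in a given set again form a set, by exponentiation alone. This takes care of descent, quotients and the smallness of sheafified maps together.

Let us compare this with earlier work. In \cite{BM3}, which builds on \cite{MP1,MP2,BMW}, the W-type is a quotient of the hereditarily natural elements in an auxiliary initial algebra. One has to show in turn that this quotient is separated, a sheaf, an algebra, and initial, and a further argument shows that it is small. The proofs of fullness there assume chosen pullbacks or finite products in the site, and the stability of multiple choice is quoted from \cite[Section 10]{MP2}. The later papers \cite{BMamc,Bpred} treat a weaker choice principle, and rely on \cite{BM3} for W-types and on \cite{MP2} for the principle considered here. The basic axioms are treated in a different setting in \cite{Gam08,AGLW}. We use none of these stability results. Our argument also settles a small question. It was announced in \cite{BMuni} that exponentiation suffices to identify the two usual notions of a small map of sheaves, and a footnote in \cite{BM3} expresses doubt about this. The announcement was correct (Remark \ref{twonotions}).

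Several ingredients are borrowed. Finding an initial algebra inside an algebra with monic structure map is an idea going back to Dedekind; see \cite{PS,MP1} for toposes and \cite{AMM} for a general form. Lemma \ref{ind} is a version of Aczel's theorems on inductive definitions \cite{Acz,AR}. That W-types and multiple choice can replace his regular sets is known from \cite{MP2,BMamc}, and related constructive iterations appear in \cite{PSt,Bord}. Regular families are a variant of the collection maps of \cite{MP2} and of the classes in the reflection principle of \cite{Bpred}. Covering small maps by maps between sums of representables comes from \cite{JM}, applying fullness twice comes from \cite{BM3} (compare \cite{Gam06}), and sheafification in one step is in the spirit of Lawvere's construction, as adapted in \cite{AGLW}. The contribution here is the way these are combined, which removes the long verifications.

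Section 2 recalls the axioms, proves what we need about the base category, and states the theorem. Section 3 contains two lemmas on presheaves. Section 4 proves the theorem, and Section 5 records its consequence for set theory.

\section{Preliminaries}

\subsection{Categories with small maps}

The definitions are those of \cite{BM1,BM3}. Let $\E$ be a positive Heyting category: it is regular, has disjoint and stable finite sums, and has universal quantifiers $\forall_f$ along all maps. A commuting square
\[ \xymatrix{ D \ar[d]_g \ar[r] & B \ar[d]^f \\ C \ar[r] & A } \]
is \emph{covering} if $C \to A$ and the comparison map $D \to C \times_A B$ are covers. We then say that $g$ \emph{covers} $f$. A class $\Sm$ of \emph{small maps} is required to satisfy the following.
\begin{description}
\item[(A1), (A2)] Pullbacks of small maps are small, and a map is small if its pullback along some cover is.
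\item[(A3)--(A5)] Sums and composites of small maps are small, and so are the maps from $0$, $1$ and $1+1$ to $1$.
\item[(A6)] If $gf$ is small and $f$ is a cover, then $g$ is small.
\item[(A7)] (Collection) If $f \colon B \to A$ is small and $Z \to B$ is a cover, then $f$ is covered by a small map, in a square whose top factors through $Z \to B$.
\item[(A8), (A9)] If $f$ is small, $\forall_f$ preserves small monos. Diagonals are small.
\end{description}
Subobjects given by small monos are called \emph{bounded}. The pair $(\E,\Sm)$ is a \emph{predicative category with small maps} if it also satisfies:
\begin{description}
\item[($\Pi$E)] Pullback along a small map $f$ has a right adjoint $\Pi_f$.
\item[(WE)] For small $f \colon B \to A$, the functor $P_f(X) = \sum_{a \in A} X^{B_a}$ has an initial algebra $W_f$, the \emph{W-type} of $f$.
\item[(NE), (NS)] There is a natural numbers object $\NN$, and it is small.
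\item[(Representability)] There is a small map $\pi \colon E \to U$ such that each small map is covered by a pullback of $\pi$.
\item[(Bounded exactness)] Bounded equivalence relations have stable effective quotients.
\end{description}

A \emph{power class} $\Ps X$ is an object classifying the subobjects $R \subseteq X \times Z$ for which $R \to Z$ is small. We recall from \cite{JM,BM1} why it exists, since we need to know that W-types play no part in this.

\begin{lemm}\label{power}
In a category with small maps satisfying \PiE, representability and bounded exactness, all power classes exist.
\end{lemm}
\begin{proof}
On the object of pairs $(u \in U, h \colon E_u \to X)$, having the same image is a bounded equivalence relation. Let $\Ps X$ be the quotient, and put $x \in [u,h]$ if $x$ is in the image of $h$. Membership is small over $\Ps X$ by \ax{A6} and \ax{A2}. If $R \to Z$ is small, then by representability each $R_z$ is the image of some $(u,h)$. The class $[u,h]$ is uniquely determined by $z$, and this defines the classifying map.
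\end{proof}

We argue in the internal logic throughout. Objects and subobjects, possibly depending on parameters, are \emph{classes}, and elements of power classes are \emph{sets}. A map is small precisely when all its fibres are sets. Images of sets, bounded subclasses of sets, and unions and sums of set-indexed families of sets are sets. In particular, $f$ is small whenever $gf$ is. The functions from a set to a class form a class, and every set is an image of some $E_u$. Collection says that if $K$ is a set and $\forall k \in K \, \exists z \, \psi(k,z)$, then there is a set of pairs $(k,z)$ satisfying $\psi$ in which every $k \in K$ occurs.

The theorem also involves the following axioms, and two more to be given in the next subsection.
\begin{description}
\item[($\Pi$S)] For small $f$, the functor $\Pi_f$ preserves small maps. Internally: the product of a set-indexed family of sets is a set.
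\item[(WS)] If $f \colon B \to A$ and $A$ are small, so is $W_f$.
\item[(M)] Every mono is small.
\item[(PS)] If $Y \to X$ is small, so is its power class in $\E/X$.
\end{description}
As in \cite[Section 2.1]{BM3}, all axioms are understood to hold in every slice, both when we assume them and when we prove them. So they may be used in the presence of parameters, and the same goes for recursion on $\NN$.

\subsection{Fullness and multiple choice}

Let $B \to A \to X$ be small maps. A \emph{multi-valued section}, or \emph{mvs}, over $Z \to X$ is a bounded subobject of $Z \times_X B$ whose projection to $Z \times_X A$ is a cover.
\begin{description}
\item[(F)] (Fullness) There are a cover $X' \to X$, a small map $Y \to X'$ and an mvs $P$ over $Y$ with this property: for any $Z \to X'$ and any mvs $Q$ over $Z$, there are a cover $l \colon V \to Z$ and a map $k \colon V \to Y$ over $X'$ with $k^*P \subseteq l^*Q$.
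\end{description}
Internally, every map of sets has a set of mvss such that each mvs contains one of them.

\begin{lemm}\label{exp}
Each of \ax{F} and \ax{PS} implies \PiS.
\end{lemm}
\begin{proof}
Identify the sections of a map of sets $B \to A$ with the single-valued mvss. They form a bounded subclass of $\Ps B$, which proves the claim for \ax{PS}. A single-valued mvs equals every mvs it contains. So the sections also form a bounded subclass of the set provided by \ax{F}.
\end{proof}

The axiom of multiple choice is that of \cite{MP2,BM3}, called \emph{strong} in \cite{BMamc,Bpred}.
\begin{description}
\item[(AMC)] For every small $Y \to X$ there are a cover $A \to X$, a small cover $J \to A$, a small map $B \to J$ and a map $B \to Y$ over $X$, such that $B \to J \times_X Y$ is a cover and the following \emph{collection property} holds. For any $e \colon V \to J$ and any cover $Z \to e^*B$, there are a map $e' \colon V' \to J$ and a covering square
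\[ \xymatrix{ e'^*B \ar[d] \ar[r] & Z \ar[r] & e^*B \ar[d] \\ V' \ar[rr] & & V } \]
whose bottom commutes with the maps to $A$ and whose top commutes with the maps to $Y$.
\end{description}
Internally, the collection property implies:
\begin{itemize}
\item[($*$)] If $j \in J_a$ and $\forall b \in B_j \, \exists z \, \psi(b,z)$, then there are $j' \in J_a$, a surjection $q \colon B_{j'} \to B_j$ and a function $b' \mapsto z_{b'}$ on $B_{j'}$ such that $\psi(q b', z_{b'})$ for all $b'$.
\end{itemize}
We will use \ax{AMC} only through the following notion.

\begin{defi}
Let $(D_i)_{i \in I}$ be a family of sets indexed by a class $I$. A set is \emph{$I$-small} if it is an image of some $D_i$. The family is \emph{regular} if singletons are $I$-small and the following scheme holds.
\begin{itemize}
\item[(R)] Let $K$ be $I$-small, and let $\varphi(k,G)$ be a property of $k \in K$ and $G \in \Ps Z$ which persists when $G$ is enlarged. If each $k$ satisfies $\varphi(k,G)$ for some $I$-small $G$, then there is one $I$-small $G$ such that $\varphi(k,G)$ for all $k \in K$.
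\end{itemize}
\end{defi}

For a regular family and $I$-small $K$ we have two special cases.
\begin{itemize}
\item[(R1)] If $\forall k \in K \, \exists z \, \psi(k,z)$, then $\forall k \in K \, \exists z \in G \, \psi(k,z)$ for some $I$-small $G$.
\item[(R2)] If the sets $L_k$ are $I$-small, so is $Z = \sum_{k \in K} L_k$. (Let $\varphi(k,G)$ say that $G$ contains the $k$-th summand.)
\end{itemize}
The \emph{universal family} $(E_u)_{u \in U}$ is regular, by collection and union, and every set is $U$-small.

\begin{prop}\label{regular}
Assume \ax{AMC} and \ax{WS}. There are a class $\Omega$ and, depending on $\omega \in \Omega$, a regular family indexed by a set $I_\omega$, with the following property: for any set-indexed family of sets there is an $\omega$ for which all its members are $I_\omega$-small.
\end{prop}
\begin{proof}
Apply \ax{AMC} to $\pi$, obtaining $B \to J \to A$. Put $\Omega = \Ps A$ and $J_\omega = \bigcup_{a \in \omega} J_a$. Every set is an image of some $B_j$. So by collection, given a set-indexed family of sets, there is an $\omega$ such that each member is an image of some $B_j$ with $j \in J_\omega$.

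Let $I_\omega$ be the W-type with a constant $\star$ and an operation $\sup_j$ of arity $B_j$ for each $j \in J_\omega$. It is a set by \ax{WS}. Define the set $D_w$ of leaves of $w \in I_\omega$ by recursion:
\[ D_\star = 1, \qquad D_{\sup_j \tau} = \sum_{b \in B_j} D_{\tau b}. \]
Formally the recursion takes values in $\Ps((1+B)^\NN)$: here $D_\star$ consists of the constant sequence in the summand $1$, and the sum is formed by prefixing $b$ to the sequences in $D_{\tau b}$. Singletons and the $B_j$ with $j \in J_\omega$ are among the $D_w$, up to bijection.

It remains to prove (R), so let $K$ and $\varphi$ satisfy its hypothesis. We show by induction on $w$ that for every $\kappa \colon D_w \to K$ there is a map $h \colon D_{w'} \to Z$ whose image $G$ satisfies $\varphi(\kappa s, G)$ for all $s \in D_w$. For $w = \star$ this is the hypothesis. For $w = \sup_j \tau$, the induction hypothesis gives such a pair $(w',h)$ for each summand $D_{\tau b}$. By ($*$) there are $j' \in J_\omega$, a surjection $q \colon B_{j'} \to B_j$, and a function assigning to $b' \in B_{j'}$ a pair $(\tau' b', h_{b'})$ which works for the summand indexed by $qb'$. The $h_{b'}$ combine into a map $D_{\sup_{j'} \tau'} \to Z$, and this works for all of $D_w$.
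\end{proof}

\subsection{Inductive definitions and W-types}

Let $T$ and $O$ be classes, and let $\Gamma_o \colon \Ps T \to \Ps T$ be a monotone map depending on $o \in O$. A subclass $N \subseteq T$ is \emph{closed} if $\Gamma_o(Q) \subseteq N$ for all $o$ and all sets $Q \subseteq N$.

\begin{lemm}\label{ind}
Let $(D_i)_{i \in I}$ be regular. Suppose that whenever $t \in \Gamma_o(Q)$, there is an $I$-small $K \subseteq Q$ with $t \in \Gamma_o(K)$. Then there is a least closed class. If $O$ and $I$ are sets and \ax{WS} holds, it is a set.
\end{lemm}
\begin{proof}
Let $W$ be the W-type with an operation of arity $D_i$ for every $(o,i) \in O \times I$. Define $v \colon W \to \Ps T$ and $N \subseteq T$ by
\[ v({\textstyle\sup_{(o,i)}} \tau) = \Gamma_o \Big( \bigcup_{d \in D_i} v(\tau d) \Big), \qquad N = \bigcup_{w \in W} v(w). \]
By induction, a closed class contains every $v(w)$. To see that $N$ is closed, let $t \in \Gamma_o(K)$ with $K \subseteq N$ an $I$-small set. By (R1) there is a map $\tau \colon D_i \to W$ with $K \subseteq \bigcup_d v(\tau d)$, and then $t \in v(\sup_{(o,i)} \tau)$. Under the last hypotheses $W$ is a set, and hence so is $N$.
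\end{proof}

The next proposition will be applied in sheaves, so it does not assume \ax{WE}.

\begin{prop}\label{least}
Consider a category with small maps which has power classes and satisfies \PiE, \ax{NE} and \ax{NS}. Let $f \colon B \to A$ be small, and suppose every $P_f$-algebra has a least subalgebra. Then $W_f$ exists, and it is the least subalgebra of $T = \Ps((A+B)^\NN)$ for a suitable algebra structure on $T$.
\end{prop}
\begin{proof}
Write $\bar a$ for the constant sequence at $a$, and $bs$ for the sequence $s$ with $b$ prefixed. For $a \in A$ and $\tau \colon B_a \to T$, put
\[ \sigma(a,\tau) = \{ \bar a \} \cup \{ bs : b \in B_a,\ s \in \tau b \}. \]
This set has just one element beginning in $A$, and $\tau b = \{ s : bs \in \sigma(a,\tau) \}$. So $\sigma$ is monic. Let $W$ be the least subalgebra of $(T,\sigma)$.

Given an algebra $(Z,\zeta)$, let $R$ be the least subalgebra of $W \times Z$. The image of $P_f R \to R$ is a subalgebra, so it is all of $R$. Since $\sigma$ is monic, it follows that
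\[ R(\sigma(a,\tau), z) \iff \exists \tau' \colon B_a \to Z \; \big( z = \zeta(a,\tau') \wedge \forall b \in B_a \, R(\tau b, \tau' b) \big). \]
If each $\tau b$ is related to exactly one element, there is exactly one $\tau'$ with $\forall b \, R(\tau b,\tau' b)$. Thus $\{ w : \exists ! z \, R(w,z) \}$ is a subalgebra of $W$, hence all of $W$, and $R$ is the graph of an algebra map $W \to Z$. Two such maps agree on a subalgebra, so they are equal.
\end{proof}

\subsection{Main result}

Let $\C$ be an internal category in $\E$ whose codomain map is small, so that the arrows into an object $c$ form a set $M_c$. The objects of $\C$ may form a proper class. A \emph{sieve} on $c$ is a subset of $M_c$ closed under precomposition. A \emph{topology} specifies classes $\Cov(c)$ of covering sieves, subject to three conditions: $M_c$ covers; if $S$ covers, so does $f^*S = \{ g : fg \in S \}$; and (\emph{local character}) a sieve $R$ covers if $f^*R$ does for all $f$ in some covering sieve. A \emph{presentation} assigns to each $c$ a set $\BCov(c)$ of \emph{basic} sieves, such that a sieve covers if and only if it contains a basic one.

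A \emph{sheaf} is an internal presheaf in which every compatible family on a covering sieve has a unique amalgamation. We call a map of presheaves or sheaves \emph{small} if the underlying map in $\E$ is.

\begin{theo}\label{main}
Let $(\E,\Sm)$ be a predicative category with small maps satisfying \PiS. Let $(\C,\Cov)$ be an internal site with small codomain map which has a presentation. Then the category $\Sh$ of sheaves is a predicative category with small maps satisfying \PiS. Moreover, each of the following holds in $\Sh$ if it holds in $\E$:
\begin{enumerate}
\item \ax{F};
\item \ax{AMC} together with \ax{WS};
\item \ax{M} together with \ax{PS}.
\end{enumerate}
\end{theo}

The main theorem of \cite[Section 2.5]{BM3} is the statement that being a predicative category with small maps satisfying $\mathcal A$ passes to sheaves, where $\mathcal A$ is one of $\{\ax{F}\}$, $\{\ax{AMC},\PiS,\ax{WS}\}$ and $\{\ax{M},\ax{PS}\}$. By Lemma \ref{exp}, all three cases are contained in Theorem \ref{main}. From now on $\E$ and $\C$ are as in that theorem.

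\section{Presheaves}

There is no need to verify the axioms for presheaves first. We use presheaves only as a convenient place to make constructions, which are then sheafified.

\subsection{Dense maps}

For a presheaf $X$, write $|X|$ for its class of elements and $x \cdot f$ for restriction. Let $\yo c$ be the representable presheaf, and let $\dn c$ be the set of objects which have an arrow to $c$. For $F \colon Y \to X$ and $x \in X(c)$, put
\[ Y_x = \{ (f \colon d \to c,\ y \in Y(d)) : Fy = x \cdot f \}. \]
This is the presheaf $\yo c \times_X Y$, which we identify with its class of elements. It is a set when $F$ is small. When $X = 1$ we write it as $Y_c$.

Say that a \emph{class} $R \subseteq M_c$ closed under precomposition covers if it contains a basic sieve. Local character remains valid for such classes. Indeed, suppose $f^*R$ covers for all $f$ in a basic sieve $S$. Collect a set of pairs $(f,S')$, with $f \in S$ and $S' \subseteq f^*R$ basic, in which every $f \in S$ occurs. The composites $fg$ with $g \in S'$ form a covering sieve inside $R$. In particular, the intersection of two covering classes covers.

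An element $x \in X(c)$ is \emph{locally in} $G \subseteq |X|$ if, for some $S \in \BCov(c)$, all $x \cdot f$ with $f \in S$ belong to $G$. Two elements of $X(c)$ are \emph{locally equal}, written $x \approx x'$, if their restrictions agree on some basic sieve. The second condition is bounded, and so is the first when $G$ is. A map is \emph{dense} if every element of its codomain is locally in its image, and \emph{locally injective} if elements with the same image are locally equal. Dense maps are closed under composition and pullback. A square of presheaves is \emph{locally covering} if its bottom map and its comparison map are dense.

\subsection{Charts}

Fix a family of sets $(D_i)_{i \in I}$. A \emph{shape} is a triple $(c,i,\kappa)$ with $\kappa \colon D_i \to M_c$; we call $i$ its \emph{index}. Suppose each element $\theta$ of a class $\Theta$ is assigned a shape $(c,i,\kappa)$. We then have a map of presheaves
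\[ \Theta_1 = \sum_{\theta \in \Theta} \sum_{k \in D_i} \yo(\dom \kappa_k) \longrightarrow \sum_{\theta \in \Theta} \yo c = \Theta_0, \qquad (\theta,k,\alpha) \mapsto (\theta, \kappa_k \alpha). \]
It is small, since each fibre is a bounded subclass of a set $\sum_k M_{\dom \kappa_k}$. Over $\theta$ it depends only on the shape of $\theta$. So a shape-preserving map $\Xi \to \Theta$ exhibits $\Xi_1 \to \Xi_0$ as a pullback of $\Theta_1 \to \Theta_0$.

\begin{defi}
Let $p \colon Z \to Y$ and $F \colon Y \to X$ be maps of presheaves. A \emph{chart for $F$ through $p$} consists of an element $x \in X(c)$, a shape $(c,i,\kappa)$, and elements $(\kappa_k,z_k) \in Z_x$ for $k \in D_i$, such that the map
\[ \sum_{k \in D_i} \yo(\dom \kappa_k) \longrightarrow Y_x, \qquad (k,\alpha) \mapsto (\kappa_k \alpha,\ p z_k \cdot \alpha) \]
is dense. We say that the chart is \emph{at} $x$, and omit $p$ if it is the identity.
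\end{defi}

A class $\Theta$ whose elements are equipped with such charts gives a diagram
\begin{equation}\label{square}
\vcenter{\xymatrix{ \Theta_1 \ar[d] \ar[r] & Z \ar[r]^p & Y \ar[d]^F \\ \Theta_0 \ar[rr] & & X, }}
\end{equation}
where $(\theta,f) \mapsto x \cdot f$ and $(\theta,k,\alpha) \mapsto z_k \cdot \alpha$. Its comparison map is the sum of the dense maps in the definition. So it is locally covering as soon as $\Theta$ has a chart at every $x$.

\begin{lemm}\label{charts}
Let the family be regular, let $p$ be dense, and let $x \in X(c)$. Suppose that $Y_x$ and all basic sieves on objects in $\dn c$ are $I$-small. Then there is a chart for $F$ through $p$ at $x$.
\end{lemm}
\begin{proof}
Let $m \in Y_x$. Since $p$ is dense, there is a basic sieve $S$ such that each $m \cdot g$ with $g \in S$ comes from $Z_x$. By (R1), $m$ is locally in the image of some $I$-small $G \subseteq Z_x$. By (R), a single $I$-small $G$ does this for all $m$. A surjection $D_i \to G$ is the required chart.
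\end{proof}

\subsection{Spanning sets}

Let $F \colon B \to A$ be a map between small presheaves, and let $d$ be an object. Call a subset of $B_d$ \emph{spanning} if every element of $A_d$ is locally in its image.

\begin{lemm}\label{span}
Assume \ax{F}. There is a set of spanning subsets of $B_d$ such that every spanning subset contains one of them.
\end{lemm}
\begin{proof}
Consider the set of pairs $(m,S)$, where $m \in A_d$ and $S$ is a basic sieve on the object over which $m$ lies. Let $\mathcal R$ be a set of mvss for its projection to $A_d$, as provided by \ax{F}. For $R \in \mathcal R$ consider the projection
\[ \{ (m,S,g,n) : (m,S) \in R,\ g \in S,\ n \in B_d,\ Fn = m \cdot g \} \]
\[ \longrightarrow \{ (m,S,g) : (m,S) \in R,\ g \in S \}. \]
By \ax{F} and collection, there is a set $\mathcal T$ of pairs $(R,T)$, with $T$ an mvs of this projection, such that for each $R \in \mathcal R$ every mvs contains some $T$ with $(R,T) \in \mathcal T$. The images of these $T$ in $B_d$ are spanning, and they form the set we want.

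Indeed, let $G$ be spanning. The pairs $(m,S)$ which witness this form an mvs, so they include some $R \in \mathcal R$. For this $R$ the quadruples with $n \in G$ form an mvs. It contains some $T$ with $(R,T) \in \mathcal T$, and the image of $T$ lies in $G$.
\end{proof}

\section{Sheaves}

Let $Z$ be a sheaf. Its category of elements is again a presentable site with small codomain map, the sieves on $z \in Z(c)$ being those on $c$. Sheaves on this site are the same as sheaves on $\C$ over $Z$, with the same small maps. As our site is arbitrary, whatever we prove about $\Sh$ therefore holds in all its slices. In particular, we may assume that the base object in \ax{F} and \ax{PS} is $1$.

\subsection{Sheafification}

We begin with the usual extension property. If $u \colon P \to P'$ is dense and locally injective, then a map $h$ from $P$ to a sheaf extends uniquely along $u$. For given $\xi \in P'(c)$, each $\xi \cdot f$ with $f$ in some basic sieve is of the form $up$. The element $hp$ depends only on $\xi \cdot f$, and the value at $\xi$ is the amalgamation of these elements.

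\begin{prop}\label{sheafify}
Every presheaf $P$ has a dense and locally injective map $\eta \colon P \to \as P$ to a sheaf. This defines a left adjoint $\as$ to the inclusion of sheaves in presheaves, and $\as$ preserves finite limits.
\end{prop}
\begin{proof}
A \emph{patch} on $c$ is a set $R$ of elements $(f,p)$ of $\yo c \times P$, closed under restriction, such that the arrows $f$ which occur form a covering sieve, and $p \approx p'$ whenever $(f,p), (f,p') \in R$. Put $R \sim R'$ if $p \approx p'$ whenever $(f,p) \in R$ and $(f,p') \in R'$. This relation is bounded, reflexive and symmetric, and it is transitive by local character. Let $\as P(c)$ be the quotient, with
\[ [R] \cdot g = [\{ (h,p) : (gh,p) \in R \}], \qquad \eta p = [\{ (f, p \cdot f) : f \in M_c \}]. \]
Then $\eta p = \eta p'$ if and only if $p \approx p'$, and $[R] \cdot f = \eta p$ for $(f,p) \in R$. So $\eta$ is locally injective and dense. If $[R] \approx [R']$, $(f,p) \in R$ and $(f,p') \in R'$, then $\eta p \approx \eta p'$, so $p \approx p'$ by local character. Hence $[R] = [R']$, and amalgamations in $\as P$ are unique.

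Now let $(\xi_g)_{g \in S}$ be a compatible family on a covering sieve. Collect a set of pairs $(g,R)$ with $[R] = \xi_g$ in which every $g \in S$ occurs. Let $R^*$ consist of all $(gf,p)$ with $(g,R)$ in this set and $(f,p) \in R$. Every $(h,p) \in R^*$ satisfies $\eta p = \xi_h$, and the arrows $h$ which occur cover, by local character. So $R^*$ is a patch, and $[R^*] \cdot h = \xi_h$ for these $h$. It follows that $[R^*] \cdot g$ is locally equal, hence equal, to $\xi_g$ for all $g \in S$.

The extension property gives the adjunction. Finite limits of sheaves are sheaves, and the map $P \times_Q P' \to \as P \times_{\as Q} \as P'$ is dense and locally injective because the three maps $\eta$ are. So $\as$ preserves pullbacks, and clearly $\as 1 = 1$.
\end{proof}

\begin{rema}\label{pullback}
If $Z \to \as P$ is a map of sheaves, then $Z \cong \as(Z \times_{\as P} P)$. So a diagram of sheaves over $\as P$ is the sheafification of its pullback to $P$.
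\end{rema}

\begin{prop}\label{heyting}
$\Sh$ is a positive Heyting category whose covers are the dense maps. The functor $\as$ sends dense maps to covers, and locally covering squares to covering squares.
\end{prop}
\begin{proof}
For a map of sheaves $F \colon Y \to X$, the elements locally in the pointwise image form the least subsheaf through which $F$ factors. So the covers are the dense maps, and they are stable under pullback. Universal quantification is given by
\begin{equation}\label{forall}
\forall_F N = \{ x : y \in N \text{ for all } (f,y) \in Y_x \},
\end{equation}
which is a subsheaf when $N$ is. Sums are sheafified pointwise sums. They are disjoint and stable by Proposition \ref{sheafify} and Remark \ref{pullback}. If $u$ is dense, so is $\eta u = (\as u) \eta$, and therefore $\as u$. The statement about squares follows, since $\as$ preserves pullbacks.
\end{proof}

\subsection{Small maps in sheaves}

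\begin{lemm}\label{glue}
Let $Y$ be a sheaf, $G \subseteq |Y|$ a set and $S \in \BCov(c)$. Then $\{ y \in Y(c) : y \cdot f \in G \text{ for all } f \in S \}$ is a set. Hence the elements of $Y(c)$ which are locally in $G$ form a set.
\end{lemm}
\begin{proof}
The first class is in bijection with the compatible families $S \to G$. These form a bounded subclass of $G^S$, which is a set by \PiS. For the second claim take the union over $\BCov(c)$.
\end{proof}

\begin{prop}\label{covered}
Let $F \colon Y \to X$ be a map of sheaves which is the right side of a locally covering square, whose left side is a small map of presheaves $P \to Q$. Then $F$ is small. In particular, $\as$ preserves small maps.
\end{prop}
\begin{proof}
Let $x \in X(c)$. The fibre $F^{-1}(x)$ is a bounded subclass of $Y(c)$. So by Lemma \ref{glue} it is a set, provided its elements are all locally in one set $G$. If $x$ is the image of $q \in Q(c)$, take for $G$ the image of $P_q$ in $|Y|$. In general, there is a basic sieve $S$ such that every $x \cdot f$ with $f \in S$ comes from $Q$. Then we can take $G = \bigcup_{f \in S} F^{-1}(x \cdot f)$, which is a set by the first case.

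The last claim follows because the naturality squares of $\eta$ are locally covering, $\eta$ being dense and locally injective.
\end{proof}

\begin{theo}\label{basic}
The small maps of sheaves satisfy \ax{A1}--\ax{A6}, \ax{A8}, \ax{A9}, \PiE, \PiS, \ax{NE}, \ax{NS} and bounded exactness.
\end{theo}
\begin{proof}
Axioms \ax{A1}, \ax{A5} and \ax{A9} hold pointwise, and \ax{A8} follows from (\ref{forall}). Axioms \ax{A2} and \ax{A6} are instances of Proposition \ref{covered}. Finite sums, the natural numbers object and quotients of bounded equivalence relations are obtained by sheafifying the pointwise constructions. Since $\as$ preserves small maps and finite limits, this gives \ax{A3}, \ax{A4}, \ax{NE}, \ax{NS} and bounded exactness.

For small $F \colon Y \to X$ and a sheaf $Z$ over $Y$, let the elements of $\Pi_F Z$ over $x$ be the natural maps $Y_x \to Z$ over $Y$. They form a class because $Y_x$ is a set, and this defines the right adjoint in presheaves. A compatible family in $\Pi_F Z$ on a covering sieve $S$ determines an element $x$, by amalgamation in $X$, and a map on the dense subpresheaf $\{ (f,y) \in Y_x : f \in S \}$. This map extends uniquely to $Y_x$, so $\Pi_F Z$ is a sheaf. Finally, if $Z' \to Z$ is small, the natural lifts of a given $Y_x \to Z$ form a bounded subclass of a product of sets indexed by $Y_x$. This proves \PiS.
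\end{proof}

\subsection{Collection, multiple choice and fullness in sheaves}

\begin{theo}\label{coll}
Collection and representability hold in $\Sh$.
\end{theo}
\begin{proof}
We use the universal family. Let $F \colon Y \to X$ be a small map of sheaves and $p \colon Z \to Y$ a cover, and let $\Theta$ be the class of all charts for $F$ through $p$. By Lemma \ref{charts}, the square (\ref{square}) is locally covering. Its sheafification is a covering square whose left side is small and whose top factors through $p$. This is \ax{A7}. That left side is a pullback of the small map $\as\Sigma_1 \to \as\Sigma_0$, where $\Sigma$ is the class of all shapes. Since $\Sigma$ does not depend on $F$, representability follows by taking $p = \id$.
\end{proof}

\begin{rema}\label{twonotions}
In \cite{BM3} a map of sheaves is called \emph{locally small} if it is covered by a map of the form $\as\Theta_1 \to \as\Theta_0$. Proposition \ref{covered} and the proof just given show that these are exactly the small maps, and \ax{F} has not been used.
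\end{rema}

By Lemma \ref{power}, we now know that $\Sh$ has power classes.

\begin{prop}\label{impred}
If \ax{M} and \ax{PS} hold in $\E$, they hold in $\Sh$.
\end{prop}
\begin{proof}
Monos of sheaves are pointwise monic, which gives \ax{M}. Let $Y$ be a small sheaf. Send $\alpha \in (\Ps Y)(c)$ to the set $\{ (f,y) \in Y_c : y \in \alpha \cdot f \}$. By (\ref{forall}), two elements have the same image just when the pair lies in the subsheaf defined by $\forall y \, (y \in \alpha \leftrightarrow y \in \alpha')$, which is the diagonal. So $(\Ps Y)(c)$ embeds in the set $\Ps(Y_c)$, and is a set by \ax{M}.
\end{proof}

\begin{theo}\label{amc}
If \ax{AMC} and \ax{WS} hold in $\E$, then \ax{AMC} holds in $\Sh$.
\end{theo}
\begin{proof}
Let $F \colon Y \to X$ be a small map of sheaves. For arrows $u$ and $u'$ with the same codomain, let $N(u,u')$ be the set of pairs $(\alpha,\beta)$ with $u\alpha = u'\beta$. In the notation of Proposition \ref{regular}, call $\omega$ \emph{adequate} for $x \in X(c)$ if the following sets are $I_\omega$-small: $Y_x$, the basic sieves on objects in $\dn c$, and the $N(u,u')$ for arrows with codomain in $\dn c$. Every $x$ has an adequate $\omega$.

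Put $A = \sum_{(x,\omega)} \yo c$, where the sum runs over $x \in X(c)$, for all $c$, and $\omega$ adequate for $x$. Let $\Theta$ be the class of all $\theta = (x,\omega,f,\chi)$, with $(x,\omega)$ as before, $f \in M_c$, and $\chi$ a chart for $F$ at $x \cdot f$ with index in $I_\omega$. We obtain maps
\[ \Theta_1 \to \Theta_0 \to A \to X \qquad \text{and} \qquad \Theta_1 \to Y, \]
where $\Theta_0 \to A$ sends $(\theta,g)$ to $(x,\omega,fg)$. This map is small, because the $\theta$ with given $(x,\omega)$ form a set by \PiS. It is surjective by Lemma \ref{charts}, applied with $f = \id$. Also, $A \to X$ is surjective and $\Theta_1 \to \Theta_0 \times_X Y$ is dense. So the sheafified diagram is as \ax{AMC} requires, once we have checked the collection property.

By Remark \ref{pullback} and Proposition \ref{heyting}, we may check this in presheaves, with dense maps in place of covers. So let $e \colon V \to \Theta_0$ be a map and let $p \colon Z \to H = e^*\Theta_1$ be dense. Take $v \in |V|$, say with $ev = (\theta,g)$ and $\theta = (x,\omega,f,\chi)$, where $\chi$ consists of the elements $(\kappa_k,y_k)_{k \in D_i}$. Then
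\[ H_v = \{ (k,\alpha,\beta) : \kappa_k \alpha = g\beta \} = \sum_{k \in D_i} N(\kappa_k,g), \]
which is $I_\omega$-small by (R2). By Lemma \ref{charts}, there is a chart for $H \to V$ through $p$ at $v$ with index in $I_\omega$. Let $\Xi$ be the class of all such charts, for all $v$. Then (\ref{square}) gives a locally covering square from $\Xi_1 \to \Xi_0$ to $H \to V$ whose top factors through $p$.

The map $H_v \to Y_{x \cdot fg}$ sending $(k,\alpha,\beta)$ to $(\beta, y_k \cdot \alpha)$ is dense, being the pullback along $g$ of the dense map given by $\chi$. Composing with it turns a chart $\xi \in \Xi$ at $v$ into a chart $\chi'$ for $F$ at $x \cdot fg$, of the same shape. The map $\xi \mapsto (x,\omega,fg,\chi')$ therefore induces $e' \colon \Xi_0 \to \Theta_0$ with $\Xi_1 = e'^*\Theta_1$. Both maps $\Xi_0 \to A$ send $(\xi,\id)$ to $(x,\omega,fg)$, and the two maps $\Xi_1 \to Y$ agree by the definition of $\chi'$. This is the collection property.
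\end{proof}

\begin{theo}\label{full}
If \ax{F} holds in $\E$, it holds in $\Sh$.
\end{theo}
\begin{proof}
Let $B \to A$ be a map between small sheaves. By Lemma \ref{span} and collection, each object $c$ has a set $\mathcal G$ of pairs $(f \colon d \to c, G)$, with $G \subseteq B_d$ spanning, such that for every $f \colon d \to c$ each spanning subset of $B_d$ contains some $G$ with $(f,G) \in \mathcal G$. Summing over all such $(c,\mathcal G)$, put
\[ X' = \sum_{(c,\mathcal G)} \yo c, \qquad Y = \sum_{(c,\mathcal G)} \ \sum_{(f,G) \in \mathcal G} \yo(\dom f). \]
Then $X' \to 1$ is surjective, and the map $Y \to X'$ given by composing with $f$ is small. Let $P \subseteq Y \times B$ be the subpresheaf which, on the summand indexed by $(f,G)$, consists of the restrictions of the elements of $G$. The map $P \to Y$ is small, and $P \to Y \times A$ is dense because each $G$ is spanning. So $\as P$ is an mvs over $\as Y$.

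Now let $Z \to \as X'$ and an mvs $Q$ over $Z$ be given. By Remark \ref{pullback} we may replace them by a map of presheaves $Z \to X'$ and a bounded subpresheaf $Q \subseteq Z \times B$ with $Q \to Z \times A$ dense. If $z \in Z(d)$ lies over $(c,\mathcal G,f)$, then the set
\[ Q_z = \{ (g,b) \in B_d : (z \cdot g, b) \in Q \} \]
is spanning, so it contains some $G$ with $(f,G) \in \mathcal G$. Let $V$ be the sum of the $\yo d$ over all such pairs $(z,G)$. Define $l \colon V \to Z$ and $k \colon V \to Y$ by
\[ l(z,G,h) = z \cdot h, \qquad k(z,G,h) = (c,\mathcal G,f,G,h). \]
These agree over $X'$, the map $l$ is surjective, and $k^*P \subseteq l^*Q$ because $G \subseteq Q_z$. Sheafifying gives the result.
\end{proof}

\subsection{W-types in sheaves}

Fix a small map of sheaves $F \colon Y \to X$. By the description of $\Pi_F$, an element of $P_F T$ is a pair $(x,\tau)$ with $x \in |X|$ and $\tau \colon Y_x \to T$ natural.

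\begin{prop}\label{subalg}
Every $P_F$-algebra $(T,\sigma)$ in $\Sh$ has a least subalgebra. It is small if $X$ is small and $\E$ satisfies \ax{AMC} and \ax{WS}.
\end{prop}
\begin{proof}
For each object $c$ we define operators on $\Ps|T|$, said to \emph{live at} $c$. There is one for each $x \in X(c)$ and one for each $S \in \BCov(c)$:
\begin{align*}
\Gamma_x(Q) &= \{ \sigma(x,\tau) : \tau \colon Y_x \to T \text{ is natural and has values in } Q \}, \\
\Gamma_S(Q) &= \{ t \in T(c) : t \cdot f \in Q \text{ for all } f \in S \}.
\end{align*}
These are sets, by \PiS\ and Lemma \ref{glue}. Each of their elements is produced by a subset of $Q$ which is an image of $Y_x$ or of $S$, and which lies over $\dn c$. Lemma \ref{ind}, for the universal family, gives a least closed class $N \subseteq |T|$.

A subpresheaf of $T$ is closed under the $\Gamma_S$ just when it is a subsheaf, and under the $\Gamma_x$ just when it is closed under $\sigma$. So $N$ is the least subalgebra, provided it is a subpresheaf. For this it suffices to show that the subclass
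\[ N' = \{ t : t \cdot g \in N \text{ for all } g \} \]
of $N$ is closed. If $\tau$ has values in $N'$, then $\sigma(x,\tau) \cdot g = \sigma(x \cdot g, \tau')$, where the values of $\tau'$ are among those of $\tau$; so this element is in $N$. If $t$ is locally in $N'$, then each $t \cdot g$ is locally in $N$, and hence in $N$. Thus $N'$ is closed.

Now make the additional assumptions, and fix $c$. The operators living at objects in $\dn c$ are indexed by a set. By Proposition \ref{regular}, there is an $\omega$ for which the corresponding sets $Y_x$ and $S$ are all $I_\omega$-small. By Lemma \ref{ind}, the least class closed under these operators is a set $L$, and clearly $L \subseteq N$. The class
\[ \{ t \in |T| : \text{if $t$ lies over an object in $\dn c$, then } t \in L \} \]
is closed under \emph{all} the operators, because $d \in \dn c$ implies $\dn d \subseteq \dn c$. It therefore contains $N$, and so $N(c) = L \cap T(c)$ is a set.
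\end{proof}

\begin{theo}\label{wtypes}
\ax{WE} holds in $\Sh$. If \ax{AMC} and \ax{WS} hold in $\E$, then \ax{WS} holds in $\Sh$.
\end{theo}
\begin{proof}
By Theorems \ref{basic} and \ref{coll}, Lemma \ref{power} and Proposition \ref{subalg}, the hypotheses of Proposition \ref{least} hold in $\Sh$. So $W_F$ exists and is the least subalgebra of an algebra. The second claim now follows from Proposition \ref{subalg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is given by Proposition \ref{heyting} and Theorems \ref{basic}, \ref{coll} and \ref{wtypes}. Item 1 is Theorem \ref{full}, item 2 is Theorems \ref{amc} and \ref{wtypes}, and item 3 is Proposition \ref{impred}.
\end{proof}

\section{Sheaf models of constructive set theory}

It is shown in \cite{BM1} that in every predicative category with small maps the functor $\Ps$ has an initial algebra. This algebra is a model of \textbf{CZF} when \ax{F} holds, and of \textbf{IZF} when \ax{M} and \ax{PS} hold. We have not used these facts so far. Together with Theorem \ref{main} and Lemma \ref{exp}, they recover the sheaf models of \cite{BM3}, where explicit descriptions can be found.

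\begin{coro}
Let $(\E,\Sm)$ be a predicative category with small maps, and let $\C$ be a presentable site in $\E$ with small codomain map. If $\E$ satisfies \ax{F}, the initial $\Ps$-algebra in $\Sh$ is a model of \textup{\textbf{CZF}}. If $\E$ satisfies \ax{M} and \ax{PS}, it is a model of \textup{\textbf{IZF}}.
\end{coro}

\end{document}
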